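\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ttt}[theorem]{}
\newtheorem{nota}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rems}[theorem]{Remarks}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calO}{\mathcal O}
\newcommand{\et}{\textup{\'et}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\itm}[1]{\par\smallskip\noindent\textup{#1)}\ }

\title[The Frobenius polynomial at $\pm1$]{On the values at $\pm1$ of the Frobenius polynomial, in every characteristic}
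\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a smooth proper variety of even dimension over $\F_q$, and the characteristic polynomial $\Phi$ of the normalised Frobenius on its middle cohomology. For odd $q$, Elsenhans and Jahnel determined $\Phi(-1)$ up to squares. We prove their formula for all $q$, express its exponent by Betti numbers and coherent Euler characteristics, and extend it to the leading coefficients of $\Phi$ at $1$ and at $-1$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth, proper, geometrically connected variety of dimension $d=2m>0$ over $\F_q$, where $q=p^k$. We write $\Phi$ for the characteristic polynomial of the geometric Frobenius $\Frob$ on $H^d_\et(X_{\overline\F_q},\Q_l(m))$, and $N$ for its degree. By Deligne \cite{De}, $\Phi$ lies in $\Q[T]$, does not depend on $l\ne p$, and has all its roots on the unit circle.

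A.-S.~Elsenhans and J.~Jahnel found one more constraint on $\Phi$. It involves the following invariant.

\begin{ttt}
{\bf Definition.}
Let $W=W(\F_q)$, $K=W[1/p]$, and $H=H^d(X/W)/\tors$. Let $\varphi$ be the crystalline Frobenius and $\sigma=p^{-m}\varphi$. Writing $\ell$ for length, set
$$a(X):=\ell_W\big((H+\sigma H)/H\big).$$
This is $\sum_{j<m}(m-j)h'_j$, where $h'_j$ counts the elementary divisors $p^j$ of $\varphi$ on $H$ \cite[Lemma~2.15]{EJ}.
\end{ttt}

\begin{theorem}[Elsenhans, Jahnel {\cite[Theorems 1.5 and 1.9]{EJ}}]\label{old}
The number $(-2)^N\Phi(-1)$ lies in $\Q^2\cup p\,\Q^2$, where $\Q^2$ is the set of rational squares. If $p\neq2$, then $(-2)^Nq^{a(X)}\Phi(-1)\in\Q^2$.
\end{theorem}

\begin{ttt}
This leaves three questions. The first is whether the second assertion holds for $p=2$, as suggested in \cite[Remark~1.10.i)]{EJ}. The second is how to compute the exponent without assumptions on crystalline torsion or on spectral sequences. Even for surfaces, its relation to the exponent in the Artin--Tate formula was left open \cite[Remark~3.12.iii)]{EJ}. The third is what can be said when $\Phi(-1)=0$, which happens whenever $\det\Frob=-1$. We take these in turn.
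\end{ttt}

\begin{theorem}\label{A}
In every characteristic, including $p=2$, the number
$$(-2)^Nq^{a(X)}\Phi(-1)$$
is a rational square.
\end{theorem}

\begin{ttt}
{\bf Definition.}
Let $b_i$ be the $l$-adic Betti numbers of $X$. Set
\begin{align*}
\chi(X,\calO,m)&:=\sum_{j<m}(-1)^j(m-j)\,\chi(X,\Omega^j_X),\\
\alpha(X)&:=\chi(X,\calO,m)-\sum_{i<d}(-1)^i\big(m-\tfrac i2\big)b_i .
\end{align*}
The first number was introduced by J.\,S.~Milne \cite{Mi2}. For a surface, the second is his invariant $\chi(X,\calO_X)-1+b_1/2$ from \cite{Mi1}.
\end{ttt}

\begin{theorem}\label{B}
In every characteristic, $\alpha(X)$ is an integer and
$$a(X)\equiv\alpha(X)\pmod 2 .$$
\end{theorem}

\begin{corollary}\label{zeta}
The number $(-2)^Nq^{\alpha(X)}\Phi(-1)$ is a rational square. If the zeta function $Z(X,t)$ has no pole at $-q^{-m}$, then so is
$$2^{e(X)}\,q^{\chi(X,\calO,m)}\,\big|Z(X,-q^{-m})\big|,\qquad\text{where } e(X)=\textstyle\sum_i(-1)^ib_i .$$
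\end{corollary}

For surfaces, the first assertion was deduced from the Tate conjecture in \cite[Proposition~3.11]{EJ}.

\begin{ttt}
We come to the third question. For $l\neq p$, put $V_l=H^d_\et(X_{\overline\F_q},\Q_l(m))$. Put $V_p=H\otimes_WK$, and let $\Frob$ act on it as the $K$-linear map $\sigma^k$. In all cases, $\Frob$ is an isometry for the cup product, with characteristic polynomial $\Phi$; see \cite{KM,CLS} for $l=p$.

Let $V_l^\pm$ be the generalised eigenspace for $\pm1$. It is non-degenerate. Its discriminant $\disc V_l^\pm$ is the Gram determinant of a basis, taken modulo squares; the zero space has discriminant $1$. Finally, write
$$\Phi=(T\mp1)^{r_\pm}\Psi_\pm,\qquad \Psi_\pm(\pm1)\neq0,$$
and let $\nu_l$ be the valuation with $\nu_l(l)=1$.
\end{ttt}

\begin{theorem}\label{C}
In every characteristic and for every prime $l$, including $l=p$,
\begin{align*}
\nu_l\big(q^{a(X)}\Psi_+(1)\big)&\equiv\nu_l(\disc V_l^+)\pmod2,\\
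\nu_l\big(2^Nq^{a(X)}\Psi_-(-1)\big)&\equiv\nu_l(\disc V_l^-)\pmod2 .
\end{align*}
\end{theorem}

\begin{rems}
\itm{i} Neither the Tate conjecture nor semisimplicity of $\Frob$ is assumed. A sample consequence of Theorem~\ref{C} is that $(h^d)\,q^{a(X)}\Phi'(1)$ is a square for every ample divisor $h$ (Corollary~\ref{ample}).
\itm{ii} The examples in Section~\ref{limits} show that several natural strengthenings are false. The difference $\alpha(X)-a(X)$ is unbounded, and the discriminant cannot be dropped from Theorem~\ref{C}. Theorem~\ref{A} fails outside the middle degree, and also for quotient singularities.
\itm{iii} Theorem~\ref{C} concerns valuations only. We do not determine the unit part of $\disc V_l^\pm$. For projective $X$ and $l\ne p$, the isometry class of the whole space $V_l$ has been found by A.~P\'al \cite{Pa}.
\end{rems}

\begin{rems}
\itm{i} It was foreseen in \cite[Remark~2.14]{EJ} that $p=2$ would call for Steenrod operations in $p$-adic cohomology. S.~Carmeli and T.~Feng \cite{CF} have since constructed them in syntomic cohomology. They deduced that the duality pairing on higher Brauer groups is alternating, completing work of T.~Urabe \cite{Ur}, T.~Jahn \cite{Ja}, and Feng \cite{Fe}. This theorem is the deep input for $p=2$, and we use it without proof.

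What we add is the passage from their pairing to two crystalline objects. One is the lattice $H$ with its isometry $\sigma$. The other is a $W$-module whose length is congruent to $\alpha(X)-a(X)$ modulo~$2$.
\itm{ii} Under a semisimplicity hypothesis, Milne \cite{Mi2} expresses the leading coefficient of $Z(X,t)$ at $q^{-m}$ by $q^{\chi(X,\calO,m)}$ and cohomological data. An unconditional $p$-adic formula is due to S.~Mondal \cite{Mo}. These formulas explain the exponent in Corollary~\ref{zeta}. They do not involve $a(X)$, and we do not use them.
\end{rems}

\section{The proofs}

\begin{lemma}\label{wall}
Let $V$ be an $n$-dimensional vector space over a field of characteristic $0$, with a non-degenerate symmetric form $\langle.\,,.\rangle$. Let $g$ be an isometry, and $V^\pm$ its generalised eigenspaces for $\pm1$. On $U=(1-g)V$, put
$$[x,(1-g)y]:=\langle x,y\rangle\qquad(x\in U,\ y\in V).$$
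\itm{a} This is a non-degenerate bilinear form, and $[x,y]+[y,x]=\langle x,y\rangle$.
\itm{b} Modulo squares, its Gram determinant $\theta(g)$ satisfies
\begin{align*}
\theta(g)&=\disc V\cdot\disc V^+\cdot\det\big(1-g\mid(V^+)^\perp\big)\\
&=2^n\cdot\disc V^-\cdot\det\big(1+g\mid(V^-)^\perp\big).
\end{align*}
\end{lemma}

\begin{proof}
a) We have $U=\ker(1-g)^\perp$. So $U$ is in perfect duality with $V/\ker(1-g)$, which $1-g$ identifies with $U$. For $x=(1-g)x'$ and $y=(1-g)y'$, both sides of the formula equal $2\langle x',y'\rangle-\langle gx',y'\rangle-\langle x',gy'\rangle$.

b) If $1$ is not an eigenvalue, then $U=V$ and
\begin{equation}\label{one}
\theta(g)=\disc V\cdot\det(1-g).
\end{equation}
Suppose instead that $-1$ is not an eigenvalue. By a), we have $[x,(1+g)y]=[x,y]-[y,x]$. This form on $U$ is alternating and non-degenerate. Hence $\dim U$ is even and $\theta(g)\det(1+g\mid U)$ is a square. As $g$ acts trivially on $V/U$, we get
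\begin{equation}\label{two}
\theta(g)=2^n\det(1+g).
\end{equation}
In general, $\theta$ is multiplicative in $g$-stable orthogonal sums. For the first formula, apply \eqref{one} to $(V^+)^\perp$ and \eqref{two} to $V^+$. For the second, apply \eqref{one} to $V^-$ and \eqref{two} to $(V^-)^\perp$.
\end{proof}

\begin{lemma}\label{lattice}
In the situation of Lemma~\ref{wall}, let the field be $\Q_l$, and let $L\subset V$ be a self-dual $\Z_l$-lattice. Suppose that $\langle x,x\rangle\in2\Z_l$ for all $x\in L\cap U$. Then
$$\nu_l(\theta(g))\equiv\ell_{\Z_l}\big((L+gL)/L\big)\pmod 2.$$
\end{lemma}

\begin{proof}
The lattice $M=L\cap U$ is a direct summand of $L$, so $L\to\Hom(M,\Z_l)$ is onto. It follows that
$$M^\#:=\{y\in U\mid[M,y]\subseteq\Z_l\}=(1-g)L .$$
Put $M_0=M\cap M^\#=L\cap(1-g)L$. The Gram determinant of $[.\,,.]$ in a basis of $M$ has valuation $\ell(M^\#/M_0)-\ell(M/M_0)$.

Since $2[x,x]=\langle x,x\rangle$, the form $[.\,,.]\bmod\Z_l$ is alternating on $M$. Its radical is $M_0$, so $\ell(M/M_0)$ is even. Finally,
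$$M^\#/M_0\cong\big(L+(1-g)L\big)/L=(L+gL)/L .\qedhere$$
\end{proof}

\begin{remark}
Lemma~\ref{wall} is classical. The form is Wall's \cite{Wa}, $\theta$ is the spinor norm, and b) is the formula of Zassenhaus \cite{Za}. It has been applied to $L$-values in \cite{Zy} and \cite{AV}. Lemma~\ref{lattice} recasts \cite[Lemma~2.3 and Corollary~2.7]{EJ} so as to allow the eigenvalue $1$ and the prime~$2$.
\end{remark}

\begin{nota}\label{drw}
To verify the hypothesis of Lemma~\ref{lattice} at $l=p$, we work with cochains. We need the following facts on the de Rham--Witt complex of an affine open subset of $X$ \cite{Il,BLM}. It is a differential graded $W$-algebra without $p$-torsion, concentrated in degrees $0,\dots,d$. The map $W\Omega^\bullet/p\to\Omega^\bullet$ is a quasi-isomorphism. The operator $F$ is injective, and
\begin{equation}\label{sat}
FW\Omega^i=\{x\in W\Omega^i\mid \mathrm dx\in pW\Omega^{i+1}\}.
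\end{equation}
The Frobenius $\varphi$ equals $p^iF$ on $W\Omega^i$.

Fix a finite affine open cover of $X$. Let $(C,D)$ be the total \v Cech complex of $W\Omega^\bullet$, with its cup product, so that $H^i(C)=H^i(X/W)$. By \eqref{sat}, $\varphi$ is a semilinear automorphism of $C_\Q=C\otimes\Q$. For $n\ge0$, define
$$\sigma_n=p^{-n}\varphi,\qquad C_n=\sigma_n^{-1}C,\qquad A_n=C\cap C_n,\qquad Q_n=C+C_n .$$
These are subcomplexes of $W$-modules in $C_\Q$, and the $A_n$ form the Nygaard filtration. We have $\sigma_m=\sigma$, $C_jC_n\subseteq C_{j+n}$, and $A_jQ_n\subseteq Q_{j+n}$.

By \eqref{sat}, $FW\Omega^i\supseteq pW\Omega^i$ for all $i$, and $FW\Omega^d=W\Omega^d$. Hence $C_d\subseteq C\subseteq C_0$, that is,
\begin{equation}\label{ends}
A_0=Q_d=C,\qquad A_d=C_d .
\end{equation}
The trace $\Tr$ identifies $H^{2d}(C)$ with $W$, and $H^{2d}(C_\Q/C)$ with $K/W$. On $H^{2d}(C_\Q)=K$, the map $\sigma_d$ is the Frobenius automorphism. We write $\tr$ for the trace $K\to\Q_p$ and for the induced map $K/W\to\Q_p/\Z_p$.
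\end{nota}

\begin{nota}
Let $S(n)$ be the complex with $S(n)^i=A_n^i\oplus C^{i-1}$ and
$$D(y,e)=(Dy,\ y-\sigma_ny-De).$$
It carries the product $S(n)\otimes S(n')\to S(n+n')$ given by
$$(y,e)\cdot(y',e')=\big(yy',\ ey'+(-1)^{\deg y}\sigma_n(y)\,e'\big).$$
On the pro-\'etale site, $1-\sigma_n$ is onto, with kernel $\Z_p(n)=W\Omega^n_{\log}[-n]$ \cite[Proposition~8.4]{BMS}. The inclusion $y\mapsto(y,0)$ of this kernel respects products. Thus $S(n)$ and $S(n)_\Q/S(n)$ compute the syntomic cohomology groups $H^*(X,\Z_p(n))$ and $H^*(X,\Q_p/\Z_p(n))$, with their cup products.

The Bockstein map $\beta$ sends $H^d(X,\Q_p/\Z_p(m))$ onto $H^{d+1}(X,\Z_p(m))_\tors$. This group is the $p$-part of the higher Brauer group of $X$ modulo its divisible subgroup. The Milne--Artin--Tate pairing on it is
$$(\beta z,\beta z')\longmapsto\beta z\cup z'\in H^{2d+1}(X,\Q_p/\Z_p(d))\cong\Q_p/\Z_p .$$
\end{nota}

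\begin{theorem}[Carmeli, Feng \cite{CF}]\label{CF}
For a smooth, proper, geometrically connected variety of even dimension over a finite field, the Milne--Artin--Tate pairing is alternating. That is, $\beta z\cup z=0$ for all $z\in H^d(X,\Q_p/\Z_p(m))$.
\end{theorem}

\begin{rems}
\itm{i} The content lies in $p=2$. The identity $D(z\cdot z)=Dz\cdot z+z\cdot Dz$ and graded commutativity already give $2\,\beta z\cup z=0$.
\itm{ii} The higher-dimensional case is announced in the abstract of \cite{CF} for finite fields, while the introduction there words it for the prime field. For projective $X$, the case of $\F_2$ implies that of $\F_{2^k}$, as follows. So we rely on the wider formulation only when $X$ is non-projective and $q=2^k>2$.

After an extension of odd degree, which is injective on cohomology, $X$ has a rational point. Let $R$ be the Weil restriction of $X$ to $\F_2$. Map $X\otimes_{\F_2}\F_q$ to $X$ by the identity on the diagonal component and constantly on the others. This gives a morphism $X\to R$. Together with a closed point of degree $k$ in $\mathbf P^2_{\F_2}$, it defines a closed immersion $X\to R\times\mathbf P^2$ of even codimension $2c$.

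Let $Y$ be the blow-up along $X$. It is geometrically connected over $\F_2$. Let $j\colon E\to Y$ be the exceptional divisor, $\pi\colon E\to X$ the projection, and $h=c_1(\calO_E(1))$. The map $\gamma(z)=j_*(h^{c-1}\pi^*z)$ commutes with $\beta$. The self-intersection and projection formulas \cite{Gr} give $\int_Y\beta\gamma(z)\cup\gamma(z)=\pm\int_X\beta z\cup z$, as required.
\end{rems}

\begin{corollary}\label{key}
Let $z\in S(m)^d_\Q$ satisfy $Dz\in S(m)$. Suppose that
$$Dz\cdot z\equiv(0,w)\quad\text{modulo }S(d)+DS(d)_\Q .$$
Then $w$ is a cocycle of $C_\Q/C$, and $\tr\Tr(w)=0$ in $\Q_p/\Z_p$.
\end{corollary}

\begin{proof}
The cochain $(0,w)$ is a cocycle of $S(d)_\Q/S(d)$ representing $\beta z\cup z=0$. By the long exact sequence, the class of $w$ lies in the image of
$$1-\sigma_d\colon H^{2d}(C_\Q/A_d)\longrightarrow H^{2d}(C_\Q/C).$$
By \eqref{ends}, $\sigma_d$ maps $A_d$ isomorphically onto $C$, so $H^{2d+1}(A_d)=0$. The source is therefore a quotient of $H^{2d}(C_\Q)=K$. On $K$, one has $\tr\circ(1-\sigma_d)=0$.
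\end{proof}

\begin{ttt}
{\bf Proof of Theorem~\ref{C}.}
By Poincar\'e duality, integral cohomology modulo torsion is a self-dual lattice in $V_l$. So $\nu_l(\disc V_l)$ is even. Lemma~\ref{wall}.b), applied to $\Frob$ over $\Q_l$ or over $K$, then shows that the two congruences are equivalent. We prove the first.

\smallskip\noindent{\em First case.} $l\ne p$.

The lattice $L=H^d_\et(X_{\overline\F_q},\Z_l(m))/\tors$ is stable under $\Frob$, and $q$ is a unit. By Lemmas~\ref{wall}.b) and~\ref{lattice}, it suffices to check the hypothesis of the latter. This is empty for odd $l$.

For $l=2$, there is an integral polynomial $\omega\in L$ in the Chern classes of $X$ with $\langle x,x\rangle\equiv\langle x,\omega\rangle\pmod2$ for all $x\in L$. This is \cite[Lemma~2.10]{EJ}; the Wu formula behind it holds for proper varieties by \cite[Theorem~6.5]{Fe}. As $\omega$ is fixed by $\Frob$, it is orthogonal to $(1-\Frob)V_2$. The hypothesis follows.

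\smallskip\noindent{\em Second case.} $l=p$.

Regard $V_p$ as a $\Q_p$-vector space with the form $\tr\langle.\,,.\rangle$. Then $\sigma$ is a linear isometry. The lattice $H$ is still self-dual, because $W/\Z_p$ is unramified. Moreover, $\ell_{\Z_p}((H+\sigma H)/H)=ka(X)$.

Let $x\in H\cap(1-\sigma)V_p$. Choose a cocycle $\tilde x\in C^d$ representing it, and write $\tilde x=y-\sigma y-De$ with a cocycle $y\in C^d_\Q$ and $e\in C^{d-1}_\Q$. For $z=(y,e)$, we find
$$Dz=(0,\tilde x),\qquad Dz\cdot z=(0,\tilde xy).$$
Corollary~\ref{key} gives $\tr\langle x,y\rangle\in\Z_p$. By Lemma~\ref{wall}.a), $\tr\langle x,x\rangle=2\tr\langle x,y\rangle\in2\Z_p$. So Lemma~\ref{lattice} applies, and
\begin{equation}\label{theta}
\nu_p(\theta(\sigma))\equiv ka(X)\pmod2 .
\end{equation}

It remains to compute $\theta(\sigma)$. The space $V_p\otimes_{\Q_p}K$ splits into $k$ summands, permuted cyclically by $\sigma$. Hence $\sigma$ has characteristic polynomial $\Phi(T^k)$ over $\Q_p$. Its generalised eigenspace $E$ for $1$ thus has dimension $r=r_+$, and
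$$\det(1-\sigma\mid E^\perp)=k^r\Psi_+(1).$$
The map $\langle.\,,.\rangle\colon E\otimes_{\Q_p}E\to K$ intertwines the unipotent operator $\sigma\otimes\sigma$ with the Frobenius of $K$, which has finite order. So its values lie in $\Q_p$, and $\tr\langle.\,,.\rangle=k\langle.\,,.\rangle$ on $E$.

Let $\Delta\neq0$ be the Gram determinant of $\langle.\,,.\rangle$ in a $\Q_p$-basis of $E$. This basis is then linearly independent over $K$, so it is a $K$-basis of $V_p^+$. Hence $\disc V_p^+=\Delta$. By Lemma~\ref{wall}.b),
$$\nu_p(\theta(\sigma))\equiv\nu_p\big(k^r\Delta\cdot k^r\Psi_+(1)\big)\pmod 2 .$$
Comparison with \eqref{theta} gives the claim.\qed
\end{ttt}

\begin{ttt}
{\bf Proof of Theorem~\ref{A}.}
We may suppose $\Phi(-1)\ne0$. Then $V_l^-=0$ for all $l$. By Theorem~\ref{C}, $(-2)^Nq^{a(X)}\Phi(-1)$ has even valuation at every prime. It is positive, because the monic polynomial $\Phi$ has no real root $\le-1$.\qed
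\end{ttt}

\begin{ttt}
For Theorem~\ref{B}, put $A=A_m$ and $Q=Q_m$. We study the exact sequence
\begin{equation}\label{MV}
\cdots\to H^i(A)\to H^i(C)\oplus H^i(C_m)\to H^i(Q)\xrightarrow{\ \delta\ }H^{i+1}(A)\to\cdots .
\end{equation}
The idea is that duality pairs off all torsion contributions except for one module in the middle. The same idea underlies the comparison of semicharacteristics in topology \cite{LMP}. From now on, lengths are taken over $W$.
\end{ttt}

\begin{lemma}\label{dual}
\itm{a} The $W$-modules $H^i(A)$ and $H^i(Q)$ are finitely generated, and
$$\textstyle\sum_i(-1)^i\ell\big(H^i(C/A)\big)=\chi(X,\calO,m).$$
\itm{b} The product and $\Tr$ induce isomorphisms
$$H^i(C_\Q/A)\cong\Hom_W\big(H^{2d-i}(Q),K/W\big).$$
\end{lemma}

\begin{proof}
a) Put $\overline C=C/pC$. Let $\tau_j\subseteq\overline C$ be the \v Cech complex of the canonical truncation $\tau_{\le j}(W\Omega^\bullet/p)$. On $i$-forms, $\sigma_j=p^{i-j}F$. So $\sigma_jA_j=C\cap\sigma_jC$ consists of all $i$-forms for $i<j$, of $FW\Omega^j$ for $i=j$, and of certain multiples of $p$ for $i>j$. By \eqref{sat}, its image in $\overline C$ is $\tau_j$. Hence $\sigma_j$ induces semilinear isomorphisms
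\begin{equation}\label{gr}
A_j/A_{j+1}\cong\tau_j,\qquad Q_j/Q_{j+1}=C_j/(A_j+C_{j+1})\cong\overline C/\tau_j ,
\end{equation}
compatible with products. The Cartier isomorphism gives $H^i(\tau_s/\tau_{s-1})\cong H^{i-s}(X,\Omega_X^s)$. In view of \eqref{ends}, finite generation follows. The Euler characteristic of $C/A$ is
$$\sum_{j<m}\sum_{s\le j}(-1)^s\chi(X,\Omega^s_X)=\chi(X,\calO,m).$$

b) The Cartier isomorphism is multiplicative. By Serre duality, the five lemma, and induction on $j$, the pairing
$$H^i(\tau_j)\times H^{2d-i}(\overline C/\tau_{d-j-1})\longrightarrow H^{2d}(\overline C/\tau_{d-1})\cong H^d(X,\Omega^d_X)$$
is perfect. By \eqref{gr}, so is the $W$-bilinear pairing
\begin{equation}\label{grpair}
H^i(A_j/A_{j+1})\times H^{2d-i}(Q_{d-j-1}/Q_{d-j})\longrightarrow H^{2d}(Q_{d-1}/C).
\end{equation}
Its target has length one, and it injects into $H^{2d}(C_\Q/C)=K/W$. Indeed, a generator of $H^{2d}(C)$ is represented by a \v Cech $d$-cocycle $\eta$ with values in $W\Omega^d$. Then $p^{-1}\eta$ lies in $C_{d-1}$ and has non-zero class in $K/W$.

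We now show by induction on $j\le m$ that
$$H^i(C_\Q/A_j)\longrightarrow\Hom_W\big(H^{2d-i}(Q_{d-j}),K/W\big)$$
is bijective for all $i$. The map is defined because $A_jQ_{d-j}\subseteq Q_d=C$. For $j=0$, the claim is crystalline Poincar\'e duality \cite[Ch.~VII, Th\'eor\`eme~2.1.3]{Be}. For the inductive step, pair the exact sequences
\begin{gather*}
0\to A_j/A_{j+1}\to C_\Q/A_{j+1}\to C_\Q/A_j\to0,\\
0\to Q_{d-j}\to Q_{d-j-1}\to Q_{d-j-1}/Q_{d-j}\to0,
\end{gather*}
and use \eqref{grpair} and the five lemma.
\end{proof}

\begin{ttt}\label{conseq}
Let $L^i_A\subseteq L^i\subseteq L^i_Q$ be the images of $H^i(A)$, $H^i(C)$, and $H^i(Q)$ in $H^i(C_\Q)$. The maximal divisible submodule of $H^i(C_\Q/A)$ is $H^i(C_\Q)/L_A^i$, and the quotient by it is $H^{i+1}(A)_\tors$. So Lemma~\ref{dual}.b) has two consequences. The lattices $L_A^i$ and $L_Q^{2d-i}$ are dual to each other, and there is a perfect pairing
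$$\lambda\colon H^{i+1}(A)_\tors\times H^{2d-i}(Q)_\tors\to K/W .$$
Explicitly, $\lambda([Dc],[u])=\Tr(cu)$ for $c\in C^i_\Q$ with $Dc\in A$.
\end{ttt}

\begin{lemma}\label{even}
The $W$-module $B=\delta\big(H^d(Q)_\tors\big)$ has even length.
\end{lemma}

\begin{proof}
The $W$-bilinear form $(u_1,u_2)=\lambda(\delta u_1,u_2)$ on $H^d(Q)_\tors$ has as left radical the kernel of $\delta$. It suffices to show that the form is alternating.

Represent $u\in H^d(Q)_\tors$ by a cocycle $c+c'$ with $c\in C^d$ and $c'\in C_m^d$. Then $Dc=-Dc'\in A$ represents $\delta u$, and
$$(u,u)=\Tr\big(c\,(c+c')\big).$$
As $u$ is torsion, $c+c'=Db$ for some $b\in C_\Q^{d-1}$. Put $z=(c,-\sigma b)$ and $w=Dc\cdot b$. Then $Dz=(Dc,\ c+\sigma c')$ lies in $S(m)$. Since $d$ is even,
\begin{align*}
Dz\cdot z&=\big(Dc\cdot c,\ (c+\sigma c')\,c+\sigma_dw\big),\\
D(w,0)&=\big(-Dc\cdot c-Dc\cdot c',\ w-\sigma_dw\big).
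\end{align*}
Here $Dc\cdot c'\in C_d=A_d$ and $(c+\sigma c')\,c\in C$. So the sum of the two lines is congruent to $(0,w)$ modulo $S(d)$. Moreover, $D(cb)=w+c\,(c+c')$, whence $\Tr(w)=-(u,u)$. Corollary~\ref{key} gives $\tr(u,u)=0$.

Replacing $u$ by $\mu u$, we obtain $\tr\big(\mu^2(u,u)\big)=0$ for all $\mu\in W$. Every element of $\F_q$ is a sum of squares, so the squares generate $W$ as a $\Z_p$-module. As the trace form of $W/\Z_p$ is perfect, $(u,u)=0$.
\end{proof}

\begin{ttt}
{\bf Proof of Theorem~\ref{B}.}
The image of $H^i(C_m)$ in $H^i(C_\Q)$ is $M^i=\sigma^{-1}L^i$. Put
$$a_i=\ell\big(L^i/(L^i\cap M^i)\big),\qquad s_i=\ell\big((L^i\cap M^i)/L_A^i\big).$$
Applying $\sigma$ shows that $a_d=a(X)$. Let $t_i(\cdot)$ be the length of the torsion of $H^i(\cdot)$.

By Poincar\'e duality and \ref{conseq}, the duals of $L^i$, $M^i$, and $L^i_A$ are $L^{2d-i}$, $M^{2d-i}$, and $L_Q^{2d-i}$. Furthermore,
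\begin{equation}\label{tors}
t_i(C_m)=t_i(C)=t_{2d+1-i}(C),\qquad t_i(Q)=t_{2d+1-i}(A).
\end{equation}
All congruences below are modulo $2$.

\smallskip\noindent{\em First step.} $\sum_i(s_i+t_i(A))$ is even.

Divide \eqref{MV} by its torsion subcomplex. The quotient is the direct sum of the complexes $L_A^i\to L^i\oplus M^i\to L_Q^i$. Their homology modules are
$$0,\qquad (L^i\cap M^i)/L^i_A,\qquad L_Q^i/(L^i+M^i),$$
of lengths $0$, $s_i$, and, by duality, $s_{2d-i}$. As \eqref{MV} is exact, the torsion subcomplex has homology of length $s_i$ at $H^i(Q)_\tors$, of length $s_{2d-i}$ at $H^{i+1}(A)_\tors$, and none elsewhere.

Cut the torsion subcomplex off to get
$$0\to H^0(A)_\tors\to\cdots\to H^d(Q)_\tors\to B\to0 .$$
Its homology has total length $\sum_is_i$. By \eqref{tors}, its terms have total length
$$\ell(B)+\sum_{i\le d}\big(t_i(A)+2t_i(C)+t_i(Q)\big)\equiv\ell(B)+\sum_it_i(A).$$
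These two totals are congruent, and $\ell(B)$ is even by Lemma~\ref{even}.

\smallskip\noindent{\em Second step.} $\chi(X,\calO,m)\equiv\sum_ia_i$.

Lemma~\ref{dual}.a) and the long exact sequence for $A\subseteq C$ give
$$\chi(X,\calO,m)=\sum_i(-1)^i\big(a_i+s_i+t_i(C)-t_i(A)\big).$$
By \eqref{tors}, $\sum_it_i(C)$ is even. Now apply the first step.

\smallskip\noindent{\em Third step.} The degrees $i\neq d$.

By duality, $a_{2d-i}=\ell\big(M^i/(L^i\cap M^i)\big)$. Hence $a_i-a_{2d-i}$ is minus the valuation of the determinant of a matrix of $\sigma$ on $H^i(C_\Q)$. The linear map $\varphi^k$ has determinant $\pm q^{ib_i/2}$ there \cite{De,KM,CLS}. Therefore
$$a_i-a_{2d-i}=\big(m-\tfrac i2\big)b_i .$$
In particular, $\alpha(X)$ is an integer. The second step now reads
$$\chi(X,\calO,m)\equiv a(X)+\sum_{i<d}\big(m-\tfrac i2\big)b_i ,$$
which is the assertion.\qed
\end{ttt}

\begin{ttt}
{\bf Proof of Corollary~\ref{zeta}.}
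The first assertion combines Theorems~\ref{A} and~\ref{B}. For the second, let $P_i$ be the determinant of $1+\Frob$ on $H^i_\et(X_{\overline\F_q},\Q_l(m))$. Then $Z(X,-q^{-m})$ equals $\prod_iP_i$ modulo squares. We have $P_d=(-1)^N\Phi(-1)$, and Poincar\'e duality gives $P_{2d-i}=\pm q^{(m-i/2)b_i}P_i$. Since $e(X)\equiv N\pmod2$, the claim follows.\qed
\end{ttt}

\section{Applications and examples}

\subsection{Algebraic cycles. The Artin--Tate formula modulo squares}

\begin{proposition}\label{cycles}
Fix a sign and put $r=r_\pm$. Let $Z_1,\dots,Z_r$ be cycles of codimension $m$ on $X_{\F_{q^2}}$ such that the Galois conjugate of $Z_i$ is $\pm Z_i$. Put $\Delta=\det(Z_i\cdot Z_j)$. Then, according to the sign,
$$q^{\alpha(X)}\,|\Delta\,\Psi_+(1)|\qquad\text{or}\qquad2^Nq^{\alpha(X)}\,|\Delta\,\Psi_-(-1)|$$
is a rational square.
\end{proposition}

\begin{proof}
We may assume $\Delta\ne0$. Then the classes of the $Z_i$ form a basis of $V_l^\pm$ for $l\neq p$. The crystalline classes \cite{GM} do the same for $l=p$, after an unramified quadratic extension of $K$, which does not change valuations. Apply Theorems~\ref{B} and~\ref{C}.
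\end{proof}

\begin{corollary}\label{ample}
If $h$ is an ample divisor on $X$, then $(h^d)\,q^{a(X)}\Phi'(1)$ is a rational square.
\end{corollary}

\begin{proof}
The class $h^m$ shows that $r_+\ge1$. If $r_+>1$, then $\Phi'(1)=0$. Otherwise $\Phi'(1)=\Psi_+(1)>0$, and we take $Z_1=h^m$.
\end{proof}

\begin{example}
Let $X$ be a smooth cubic fourfold over any finite field, and write $\Phi=(T-1)f$. Here $N=23$ and $a(X)=1$. Hence
$$qf(-1)\qquad\text{and}\qquad3qf(1)$$
are both squares. For the fourfold over $\F_2$ in \cite[Example~3.15]{EJ}, they equal $1$ and $9$.
\end{example}

\begin{example}
The $K3$ surface of degree $2$ over $\F_7$ in \cite[Example~3.13]{EJ} has $\Phi(-1)=0$, so Theorem~\ref{old} holds trivially for it. Corollary~\ref{ample} remains a non-trivial condition. Indeed, $\Phi'(1)=2/7$ and $2\cdot7\cdot\Phi'(1)=4$.
\end{example}

The discriminants may also cancel without any cycles being known.

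\begin{proposition}
Let $f\colon Y\to X$ be a surjective morphism of degree $n$, where $Y$ is also smooth, proper, and geometrically connected of dimension $d$. Write $\Phi_Y=\Phi_X P$. Then $n^{r_+(X)}q^{\alpha(X)+\alpha(Y)}P(1)$ is a rational square.
\end{proposition}

\begin{proof}
Suppose $P(1)\neq0$, so that $P(1)>0$. For every $l$, the map $f^*$ identifies $V_l^+(X)$ with $V_l^+(Y)$ and multiplies the form by $n$. Apply Theorems~\ref{B} and~\ref{C} to both varieties.
\end{proof}

\subsection{Families. The supersingular case}

\begin{proposition}
Consider a smooth proper family with geometrically connected fibres of dimension $d$, over a connected scheme of finite type over $\Z$. Then $a(X)$ has the same parity for all closed fibres $X$. If there is a fibre of characteristic $0$, with Hodge numbers $h^{j,s}$, this is the parity of $\sum_{j<m}(m-j)h^{j,d-j}$.
\end{proposition}

\begin{proof}
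Betti numbers and coherent Euler characteristics are constant in the family, hence so is $\alpha$. In characteristic $0$, put $c_i=\sum_{j<m}(m-j)h^{j,i-j}$. Then $\chi(X,\calO,m)=\sum_i(-1)^ic_i$. Serre duality and Hodge symmetry give $c_i-c_{2d-i}=(m-\frac i2)b_i$. So $\alpha\equiv c_d\pmod2$, and Theorem~\ref{B} applies.
\end{proof}

For a variety over a number field, the Hodge numbers thus give the exponent at every prime of good reduction, ramified primes and primes above $2$ included.

\begin{proposition}
Suppose that $k$ and $\alpha(X)$ are odd, and that all roots of $\Phi$ are roots of unity. Then one of them has order $2p^e$ for some $e\ge0$.
\end{proposition}

\begin{proof}
Assume $\Phi(-1)\ne0$. Then $\Psi_+$ is a product of cyclotomic polynomials $\phi_n$ with $n\ge3$, and $N+r_+$ is even. By Corollary~\ref{zeta}, $\nu_p(\Psi_+(-1))$ is odd. For $n\geq3$, the prime $p$ divides $\phi_n(-1)$ only when $n=2p^e$.
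\end{proof}

This extends \cite[Proposition~3.7.a)]{EJ} to $p=2$.

\subsection{The limits of the results}\label{limits}

\begin{example}
Theorem~\ref{B} is not an equality. We use a construction of L.~Szpiro \cite{Sz}. Let $f\colon X\to\Gamma$ be a smooth family of curves of genus $g$ over a smooth projective curve of genus $g'$, with $s=\deg f_*\omega_{X/\Gamma}>0$. Such families over finite fields arise by reducing Kodaira's fibrations \cite{Ko}.

Let $X_n$ be the pull-back under the $n$-th power of the $q$-Frobenius of $\Gamma$. It is a smooth surface, and $X_n\to X$ is a universal homeomorphism. So the Betti numbers do not change, and $a(X_n)\le N$. On the other hand, $\chi(X_n,\calO_{X_n})=(g-1)(g'-1)+q^ns$. Hence $\alpha(X_n)-a(X_n)\to\infty$.
\end{example}

\begin{example}
The discriminant in Theorem~\ref{C} is needed. Blow up $\mathbf P^2$ in a closed point of degree $2n$. Then $\Phi=(T-1)(T^{2n}-1)$, $a(X)=0$, and $2^N\Psi_-(-1)=2^{2n+2}\cdot2n$. Every positive square class occurs in this way. Accordingly, $V_l^-$ is spanned by the alternating sum of the exceptional curves, which has self-intersection $-2n$.
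\end{example}

\begin{example}
Theorem~\ref{A} is special to the middle degree and to smooth varieties. Let $n\ne p$ be an odd prime. Choose $q\equiv1\pmod n$ such that some elliptic curve $E$ over $\F_q$ has a rational point of order $n$.

Let $\Gamma$ be the smooth projective curve $y^2+y=x^n$, of genus $(n-1)/2$. The group $G=\mu_n$ acts on the coordinate $x$, with quotient $\mathbf P^1$. Hence $H^1(\Gamma_{\overline\F_q},\overline\Q_l)$ is the sum of the non-trivial characters $\psi$ of $G$, each occurring once. The corresponding Frobenius eigenvalues satisfy $\pi_\psi\pi_{\psi^{-1}}=q$.

Let $\Gamma'$ be the twist of $\Gamma$ by the product of the hyperelliptic involution and a generator of $G$. Its eigenvalues are $-\psi(\gamma)\pi_\psi$ for a generator $\gamma$. Let $G$ act on $E$ by translation. Then
$$Y=(\Gamma\times\Gamma'\times E)/G$$
is a smooth projective threefold. By the K\"unneth formula, the characteristic polynomial on $H^2_\et(Y_{\overline\F_q},\Q_l(1))$ is $P=(T-1)^3\phi_{2n}$. Thus
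$$(-2)^{\deg P}P(-1)=2^{n+5}\,n,$$
which is neither a square nor $p$ times a square. The surface $(\Gamma\times\Gamma')/G$ has only cyclic quotient singularities. Its middle cohomology has the polynomial $(T-1)^2\phi_{2n}$, which gives the same square class.
\end{example}

\begin{thebibliography}{99}

\bibitem{AV} \textit{A.~Abdurrahman} and \textit{A.~Venkatesh}, Symplectic $L$-functions and symplectic Reidemeister torsion (mod squares), {\tt arXiv:2303.13436}.

\bibitem{Be} \textit{P.~Berthelot}, Cohomologie cristalline des sch\'emas de caract\'eristique $p>0$, Lecture Notes in Math.~407, Springer 1974.

\bibitem{BLM} \textit{B.~Bhatt, J.~Lurie}, and \textit{A.~Mathew}, Revisiting the de Rham--Witt complex, Ast\'erisque \textbf{424} (2021).

\bibitem{BMS} \textit{B.~Bhatt, M.~Morrow}, and \textit{P.~Scholze}, Topological Hochschild homology and integral $p$-adic Hodge theory, Publ.\ Math.\ IHES \textbf{129} (2019), 199--310.

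\bibitem{CF} \textit{S.~Carmeli} and \textit{T.~Feng}, Prismatic Steenrod operations and arithmetic duality on Brauer groups, {\tt arXiv:2507.13471}.

\bibitem{CLS} \textit{B.~Chiarellotto} and \textit{B.~Le Stum}, Sur la puret\'e de la cohomologie cristalline, C.~R.\ Acad.\ Sci.\ Paris S\'er.~I \textbf{326} (1998), 961--963.

\bibitem{De} \textit{P.~Deligne}, La conjecture de Weil II, Publ.\ Math.\ IHES \textbf{52} (1980), 137--252.

\bibitem{EJ} \textit{A.-S.~Elsenhans} and \textit{J.~Jahnel}, On the characteristic polynomial of the Frobenius on \'etale cohomology, Duke Math.~J.\ \textbf{164} (2015), 2161--2184. Numbering as in {\tt arXiv:1106.3953}.

\bibitem{Fe} \textit{T.~Feng}, \'Etale Steenrod operations and the Artin--Tate pairing, Compositio Math.\ \textbf{156} (2020), 1476--1515.

\bibitem{GM} \textit{H.~Gillet} and \textit{W.~Messing}, Cycle classes and Riemann--Roch for crystalline cohomology, Duke Math.~J.\ \textbf{55} (1987), 501--538.

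\bibitem{Gr} \textit{M.~Gros}, Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique, M\'em.\ Soc.\ Math.\ France \textbf{21} (1985).

\bibitem{Il} \textit{L.~Illusie}, Complexe de de Rham--Witt et cohomologie cristalline, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{12} (1979), 501--661.

\bibitem{Ja} \textit{T.~Jahn}, The order of higher Brauer groups, Math.\ Ann.\ \textbf{362} (2015), 43--54.

\bibitem{KM} \textit{N.\,M.~Katz} and \textit{W.~Messing}, Some consequences of the Riemann hypothesis for varieties over finite fields, Invent.\ Math.\ \textbf{23} (1974), 73--77.

\bibitem{Ko} \textit{K.~Kodaira}, A certain type of irregular algebraic surfaces, J.~Analyse Math.\ \textbf{19} (1967), 207--215.

\bibitem{LMP} \textit{G.~Lusztig, J.~Milnor}, and \textit{F.\,P.~Peterson}, Semi-characteristics and cobordism, Topology \textbf{8} (1969), 357--359.

\bibitem{Mi1} \textit{J.\,S.~Milne}, On a conjecture of Artin and Tate, Ann.\ of Math.\ \textbf{102} (1975), 517--533.

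\bibitem{Mi2} \textit{J.\,S.~Milne}, Values of zeta functions of varieties over finite fields, Amer.\ J.\ Math.\ \textbf{108} (1986), 297--360.

\bibitem{Mo} \textit{S.~Mondal}, Zeta function of $F$-gauges and special values, {\tt arXiv:2501.05027}.

\bibitem{Pa} \textit{A.~P\'al}, A signature theorem in positive characteristic, {\tt arXiv:2612.48657}.

\bibitem{Sz} \textit{L.~Szpiro}, Sur le th\'eor\`eme de rigidit\'e de Parsin et Arakelov, Ast\'erisque \textbf{64} (1979), 169--202.

\bibitem{Ur} \textit{T.~Urabe}, The bilinear form of the Brauer group of a surface, Invent.\ Math.\ \textbf{125} (1996), 557--585.

\bibitem{Wa} \textit{G.\,E.~Wall}, The structure of a unitary factor group, Publ.\ Math.\ IHES \textbf{1} (1959), 7--23.

\bibitem{Za} \textit{H.~Zassenhaus}, On the spinor norm, Arch.\ Math.\ \textbf{13} (1962), 434--451.

\bibitem{Zy} \textit{D.~Zywina}, The inverse Galois problem for orthogonal groups, {\tt arXiv:1409.1151}.

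\end{thebibliography}

\end{document}
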